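\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\AH}{\mathscr{AH}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}

\title[The Asaeda-Haagerup Brauer-Picard group]{The Brauer-Picard group of the
Asaeda-Haagerup fusion categories via Frobenius-Schur indicators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a proof by hand of the theorem of Grossman and Snyder that the
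Brauer-Picard group of the Asaeda-Haagerup fusion categories is the Klein
four-group. We determine the third and fourth Frobenius-Schur indicators from the
principal graphs, and deduce the existence of the subfactors $AH+1$ and $AH+2$. The
same calculation shows that the Drinfeld center has only ten simple objects with
trivial twist, and the group is found from its action on them. No computation with
connections and no classification of fusion modules is needed.
\end{abstract}

\maketitle

\section{Introduction}

The invertible bimodule categories over a fusion category form a finite group, called
the Brauer-Picard group, which depends only on the Morita equivalence class
\cite{ENO}. To compute it for the even parts of a subfactor one has to solve two
problems. One must construct Morita autoequivalences, which need not be visible in the
subfactor itself, and one must show that none have been missed.

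The Asaeda-Haagerup subfactor \cite{AH} has index $\frac{5+\sqrt{17}}2$. We denote its
dual even part by $\AH_1$ and its principal even part by $\AH_2$. A third Morita
equivalent category $\AH_3$ is an even part of the subfactor $AH+1$ of index
$\frac{7+\sqrt{17}}2$, which was constructed by Asaeda and Grossman \cite{AG}. The
purpose of this paper is to give a simpler proof of the main theorem of \cite{GS}.

\begin{theorem}[Grossman-Snyder]\label{main}
The Brauer-Picard group of each of $\AH_1$, $\AH_2$, $\AH_3$, and of every fusion
category Morita equivalent to them, is $\bZ/2\bZ\times\bZ/2\bZ$.
\end{theorem}

The original proof relies on two large computations. For the lower bound, $AH+1$ is
supplemented by a subfactor $AH+2$ of index $\frac{9+\sqrt{17}}2$, whose construction
requires a computer-assisted calculation with connections. For the upper bound, the
fusion modules and bimodules over three fusion rings are listed by computer, together
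with their possible products. Grossman \cite{G} later gave a second route to the lower
bound and to these two subfactors. It starts from the generalized Haagerup subfactor for
$\bZ/4\bZ\times\bZ/2\bZ$, which was obtained in \cite{GIS} by solving a system of
polynomial equations, and it again uses lists of fusion bimodules.

We avoid all of these computations. The only facts about the Asaeda-Haagerup subfactor
which we assume are its existence, its graphs, and its uniqueness, all of which are
also used in \cite{GS}. In particular we do not assume that $AH+1$ exists.

The main observation is that the associativity of an algebra $1+X$ can be forced by the
trace of a rotation. Associativity says that two vectors in $\End(X\otimes X)$ are
proportional, and both vectors are negated by the one-click rotation. If the fourth
Frobenius-Schur indicator of $X$ is as large as possible, then the $(-1)$-eigenspace of
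the rotation is a line, and there is nothing left to check. The indicators are in turn
determined by the twists in the Drinfeld center. We find the twists that we need by
averaging over a Galois group and applying Bessel's inequality. This also leaves room
for at most four images of the canonical Lagrangian algebra, and a short argument about
trees shows that the stabilizer is trivial.

Several of the ideas have precedents. The associativity equation for $1+X$ appears in
\cite{GI08}. Our criterion extends \cite[Theorem 3.4]{GS}, which treats the case
$\dim\End(X\otimes X)=3$. The two algebras which we construct are those of
\cite{AG,GS}. From \cite{GS} we also take the ideas of passing to the dual of an algebra
of dimension $2$ and of recognizing a category from an object of dimension
$\frac{3+\sqrt{17}}2$. Rotation eigenvalues are computed from modular data in
\cite{BJT}. Sums of twists are used to constrain fusion categories in \cite{O,La}, and
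Galois symmetry is used to recover modular data from fusion rules in \cite{GM}. The
induction matrices for the Asaeda-Haagerup center were found by computer in \cite{MW},
and its modular data were computed in \cite{GIS,GI}. We do not use these calculations.

The paper is organized as follows.

In Section 2, we recall the results that we quote and record the fusion rules of $\AH_1$.

In Section 3, we prove the criterion for $1+X$ to be an algebra.

In Section 4, we study the twists in the center and compute the indicators.

In Section 5, we construct $AH+1$, $AH+2$, and a nontrivial Morita autoequivalence.

In Section 6, we bound the order of the group, construct a second autoequivalence, and
prove Theorem \ref{main}.

\section{Background}

\subsection{Fusion categories and Q-systems}

We use sector notation, so tensor product symbols are omitted and
$(X,Y)=\dim\Hom(X,Y)$. The Frobenius-Perron dimension is denoted by $d$ and the
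Grothendieck group by $K$. The rank of a category is its number of simple objects.

A Q-system in a unitary fusion category $\cC$ is an algebra whose multiplication is a
multiple of a coisometry. We recall some standard facts \cite{LR,M}. A Q-system
$\Theta$ with $(\Theta,1)=1$ gives a finite depth subfactor of index $d(\Theta)$, one
of whose even parts is the subcategory generated by $\Theta$. We can write
$\Theta=\bar\mu\mu$, where $\mu$ is a simple object in an invertible $\cD$-$\cC$
bimodule category $\cM$. The category $\cD$, called the dual category, is unitary and
has the same global dimension as $\cC$. Frobenius reciprocity gives
\begin{equation}\label{frob}
(\mu X,\mu Y)=(\Theta X,Y),\qquad (m\bar\mu,n\bar\mu)=(m\Theta,n)
\qquad (X,Y\in\cC,\ m,n\in\cM).
\end{equation}
Every simple object of $\cM$ occurs in some $\mu X$, and every simple object of $\cD$
occurs in some $m\bar\mu$.

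The Frobenius-Schur indicator $\nu_n(X)$ is the trace of the one-click rotation on
$\Hom(1,X^n)$. The $n$th power of this rotation is the identity.

\subsection{The Asaeda-Haagerup subfactor}

Throughout the paper we set
\[ r=\sqrt{17},\qquad x=\frac{3+r}2,\qquad\text{so that } x^2=3x+2. \]

\begin{theorem}[\cite{AH,H}, see also \cite{JMS}]\label{AHthm}
There is a finite depth subfactor of index $x+1$, and its standard invariant is unique
up to duality. Its dual graph is the following tree $\Gamma$.
\[
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccccccccccc}
1&-&\kappa&-&\psi&-&\bullet&-&\zeta&-&\bullet&-&\tau&-&\bullet&-&\chi&-&\bullet\\
&&&&&&&&&&|&&|\\
&&&&&&&&&&\sigma&&\bullet
\end{array}
\]
Its principal graph also begins with an unbranched path of length five. It has nine
even vertices and depth ten.
\end{theorem}

Let $\cC=\AH_1$, and let $G$ be its Brauer-Picard group. The odd part $\cK$ is an
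invertible $\AH_2$-$\cC$ bimodule category of rank six, and $\bar\kappa\kappa=1+\psi$.

Multiplication by $\psi$ can be read off from $\Gamma$. Its eigenvectors are the rows
of the following table and the Galois conjugate $d'$ of the first row.
\[
\begin{array}{c|cccccc|c}
\varphi&1&\psi&\chi&\sigma&\zeta&\tau&f_\varphi\\ \hline
d&1&x&x+1&x+2&2x+1&3x+1&\Lambda\\
a&1&-1&0&-1&1&0&4\\
b&1&0&-1&0&-1&1&4\\
c&1&1&2&-1&-1&0&8\\
e&1&2&-1&0&1&-1&8
\end{array}
\]
Here $f_\varphi=\sum_X\varphi(X)^2$, and $\Lambda=8r(4+r)$ is the global dimension.
The six eigenvalues are distinct. Therefore $\psi$ generates $K(\cC)\otimes\bQ$, which
is commutative with characters $d,d',a,b,c,e$. We call the last four characters
rational. The simple objects have different dimensions, so they are self-dual. The
characters determine the fusion rules, of which we will use the following.
\begin{align*}
\psi^2&=1+\psi+\zeta, & \psi\chi&=\chi+\tau,\\
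\psi\sigma&=\zeta+\tau, & \chi\sigma&=\sigma+\zeta+\tau,\\
\chi^2&=1+\psi+\chi+\tau, & \sigma^2&=1+\chi+\sigma+\zeta+\tau,\\
\chi\zeta&=\sigma+\zeta+2\tau, & \sigma\zeta&=\psi+\chi+\sigma+\zeta+2\tau,\\
\chi\tau&=\psi+\chi+\sigma+2\zeta+2\tau, & \sigma\tau&=\psi+\chi+\sigma+2\zeta+3\tau,\\
\zeta^2&=1+\psi+\chi+\sigma+2\zeta+3\tau, & \tau^2&=1+2\psi+2\chi+3\sigma+4\zeta+6\tau.
\end{align*}

Note that if $m$ is an object in a right module category $\cM$ and
$\varphi(\bar mm)\ne0$, then $\varphi$ occurs in the module $K(\cM)\otimes\mathbb C$.
Indeed, the vector $m\sum_X\varphi(X)X$ transforms according to $\varphi$, and its inner
product with $m$ is $\varphi(\bar mm)$. The same holds for left module categories.

\subsection{The Drinfeld center}

Let $F$ be the forgetful functor from the center of $\cC$ to $\cC$. The letter $Z$
always denotes a simple object of the center, and $\theta_Z$ denotes its twist. Objects
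of the center are identified with their vectors of multiplicities. We use the following
general results.

\begin{enumerate}
\item[(Z1)] \cite{M} The center is modular. The matrix $S$ is symmetric and unitary,
with $S_{Z,1}=d(Z)/\Lambda$. The matrix $T=\operatorname{diag}(\theta_Z)$ has finite
order, and $STS=T^{-1}ST^{-1}$.

\item[(Z2)] \cite{ENO}, \cite[Section 2]{O} An invertible $\cD$-$\cC$ bimodule category
$\cM$ identifies the centers of $\cD$ and $\cC$, and so gives a forgetful functor
$F_\cM$ to $\cD$. The object $L_\cM=\sum_Z(F_\cM Z,1)Z$ has dimension $\Lambda$ and is
fixed by $S$ and $T$, and $(L_\cM,L_\cM)$ is the rank of $\cD$. The group $G$ acts on
the simple objects of the center, preserving $S$ and $T$, and
$L_{\cM\boxtimes g}=g^{-1}L_\cM$. We write $L=L_\cC$.

\item[(Z3)] \cite[Theorem 2.13]{O} The object $L$ is the sum of distinct simple objects
$Z_\varphi$, one for each character, and $S_{Z,Z_\varphi}=\varphi(FZ)/f_\varphi$. We
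write $1,\omega,A,B,C,E$ for the objects corresponding to $d,d',a,b,c,e$.

\item[(Z4)] \cite[Remark 2.19]{O} The multiplicity of $\varphi$ in the right module
$K(\cM)\otimes\mathbb C$ is $(L_\cM,Z_\varphi)$. In particular $\cM$ has rank
$(L_\cM,L)$. For $g\in G$, the left and right module structures of $g$ are thus
described by $gL$ and $g^{-1}L$ respectively.

\item[(Z5)] \cite[Theorem 4.1 and Section 4]{NS} For $X\in\cD$ and $n\ge1$ we have
\[ \nu_n(X)=\sum_Z(F_\cM Z,X)\,S_{Z,1}\,\theta_Z^n, \]
and for $n=0$ the right side is $d(X)$.
\end{enumerate}

\section{A criterion for algebra objects}

\begin{lemma}\label{crit}
Let $X$ be a simple object in a unitary fusion category with $n=d(X)>1$. Suppose that
$X^2$ is a sum of distinct self-dual simple objects, one of which is $X$.

(a) Every simple summand $Y$ of $X^2$ has $\nu_2(Y)=1$, and $\nu_4(X)$ is real.

(b) If $\nu_3(X)=1$ and $\nu_4(X)=(X^2,X^2)-2$, then $1+X$ admits a Q-system.
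\end{lemma}

\begin{proof}
(a) Let $R$ be the rotation on $\Hom(1,X^4)\cong\End(X^2)$. Its square is the transpose
map, which fixes each minimal projection because the summands are distinct and
self-dual. Hence $R^2=1$. On the other hand, $R^2$ acts on the line corresponding to $Y$
by $\nu_2(Y)$.

(b) By (a) we may use unoriented diagrams. Choose a coisometry $V\colon X^2\to X$. Since
$\nu_3(X)=1$, it is a rotation invariant trivalent vertex, and after changing its phase
we may assume that $V^*$ is given by the same vertex. Let $I=V^*V$ and $H=R(I)$, and let
$U=R(\id)$ be the cup-cap. Both $I-H$ and $\id-U$ are negated by $R$. The hypothesis on
$\nu_4$ says that the $(-1)$-eigenspace of $R$ is a line, so $I-H=t(\id-U)$ for some
scalar $t$. Composing with a cup gives $-1=t(1-n)$. Thus
\begin{equation}\label{IH}
U+(n-1)I=\id+(n-1)H.
\end{equation}
Define a unital multiplication $m$ on $1+X$ whose components on $X^2$ are the cap and
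$\sqrt{n-1}\,V$. Associativity of the component $X^3\to1$ is the rotation invariance of
$V$, and associativity of the component $X^3\to X$ is \eqref{IH}. Finally
$mm^*=(n+1)\,\id$.
\end{proof}

Part (a) applies to $\psi$, $\chi$ and $\sigma$. It shows that $\nu_2(X)=1$ for every
simple object $X$ of $\cC$. We also have
\begin{equation}\label{nupsi}
\nu_4(\psi)=1.
\end{equation}
Indeed, $\psi$ is the second Jones-Wenzl object of the subfactor, so it satisfies
\eqref{IH}, which is the associativity of $1+\psi$. The rotation therefore has trace $1$
in the basis $\id,U,I$ of $\End(\psi^2)$.

\section{Twists in the center}

\subsection{Six orthogonal functions}

Define additive maps $u,v\colon K(\cC)\to\bQ$ by
\[ \frac{d(Y)}\Lambda=\frac{u(Y)}8+\frac{v(Y)}{2r}. \]
Explicitly, if $d(Y)=kx+l$ with $k,l\in\bZ$, then $u(Y)=l-k/2$ and $v(Y)=5k/8-l$. When
a single element $Y$ is under discussion we write $u,a,b,c,e$ for the values at $Y$.

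\begin{lemma}\label{cong}
Let $Y\in K(\cC)$ satisfy $v(Y)=0$. Then $u$ is an integer, $a,b,c,e$ have the same
parity as $u$, and
\[ 8(Y,1)=2u+2a+2b+c+e,\qquad 8(Y,\psi)=3u-2a+c+2e, \]
\[ 2a+c\equiv2b+e\equiv-u\pmod 8. \]
\end{lemma}

\begin{proof}
Since $5k=8l$, the number $u$ is an integer. The orthogonality relation
$(Y,X)=\sum_\varphi\varphi(Y)\varphi(X)/f_\varphi$ gives the two equations, and also
$8(Y,\sigma)=7u-2a-c$. The congruences follow from this and the first equation. They
imply $c\equiv e\equiv u$ modulo $2$, and the character table shows that $a\equiv c$ and
$b\equiv e$ modulo $2$.
\end{proof}

Composing with $F$, we regard $u,v,a,b,c,e$ as functions of $Z$. Then (Z3) says that
\begin{equation}\label{cols}
S(1+\omega)=\frac u4,\quad S(1-\omega)=\frac vr,\quad
SA=\frac a4,\quad SB=\frac b4,\quad SC=\frac c8,\quad SE=\frac e8.
\end{equation}
Hence $u,v,a,b,c,e$ are orthogonal, with squared norms $32,34,16,16,64,64$. Since
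$d(Z_\varphi)=\Lambda/f_\varphi$, their values on $1,\omega,A,B,C,E$ include
\[ u=(1,1,2,2,1,1),\qquad v=(-1,1,0,0,0,0). \]
The summands of $L$ have twist $1$, so by (Z1) the matrices $STS$ and $S$ agree on the
block indexed by these summands. Summing over all $Z$, we obtain
\begin{equation}\label{gauss}
\sum v^2\theta=-2r,\qquad \sum hv\theta=0\quad(h=u,a,b,c,e),
\end{equation}
\begin{equation}\label{gauss2}
\sum c^2\theta=8c(C),\qquad \sum e^2\theta=8e(E).
\end{equation}

The only information which we need from $\AH_2$ in this section is its rank.

\begin{lemma}\label{LK}
We have $L_\cK=1+\omega+B+C+E+Z_0+P$, where $Z_0\in\{C,E\}$ and $P$ is a simple object
of dimension $\Lambda/8$ which does not occur in $L$.
\end{lemma}

\begin{proof}
The characters $d,d',b,c,e$ do not vanish on $\bar\kappa\kappa$, so they occur in
$K(\cK)\otimes\mathbb C$. The sixth character of this module is rational, since $\psi$
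has integer trace. By (Z4), $L_\cK$ has the stated form for some $Z_0\in\{A,B,C,E\}$ and
some object $P$ disjoint from $L$. If $Z_0$ were $A$ or $B$, then counting dimensions
would give $P=0$, and $(L_\cK,L_\cK)$ would be $6$ or $8$ instead of $9$. Therefore
$Z_0\in\{C,E\}$, $d(P)=\Lambda/8$, and $9=8+(P,P)$.
\end{proof}

\subsection{The orders of the twists}

Let $\epsilon=\exp(2\pi\sqrt{-1}/17)$, and let $J$ be the set of eight quadratic
nonresidues modulo $17$. Gauss's formula says that $r=-1-2\sum_{j\in J}\epsilon^j$.

\begin{lemma}\label{seventeen}
If $Z\ne1,\omega$ and $v(Z)\ne0$, then $\theta_Z=\epsilon^j$ for some $j\in J$.
\end{lemma}

\begin{proof}
Let $\langle y\rangle$ denote the average of the Galois conjugates of $y$. Write a root
of unity as $\theta=\theta'\theta''$, where the order of $\theta'$ is a power of $17$ and
that of $\theta''$ is prime to $17$. Then
$\langle(1+r)\theta\rangle=\langle(1+r)\theta'\rangle\langle\theta''\rangle$. The first
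factor is $-9/8$ if $\theta'=\epsilon^j$ with $j\in J$. It is $1$ for the other
seventeenth roots of unity, and $0$ in all remaining cases. The second factor lies in
$[-1,1]$, and equals $1$ only if $\theta''=1$. Hence
$\langle(1+r)\theta\rangle\ge-9/8$, with equality exactly when $\theta=\epsilon^j$ with
$j\in J$.

Summing over $Z\neq1,\omega$, we have $\sum v^2=32$ and $\sum v^2\theta=-2-2r$.
Therefore
\[ \sum v^2\langle(1+r)\theta\rangle=-2\langle(1+r)^2\rangle=-36=-\tfrac98\sum v^2, \]
and equality must hold in every term with $v\neq0$.
\end{proof}

Let $N_n=\sum_X\nu_n(X)X$, where the sum is over the simple objects of $\cC$. By (Z5),
\[ N_n=\sum_Z\Big(\frac{u(Z)}8+\frac{v(Z)}{2r}\Big)\theta_Z^n\,FZ. \]
For $n=1,2,4$ the automorphism $\epsilon\mapsto\epsilon^n$ fixes $r$. By Lemma
\ref{seventeen}, the equations \eqref{gauss} therefore remain true with $\theta^n$ in
place of $\theta$. Extending our functions linearly, we get
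\begin{equation}\label{Nn}
v(N_n)=-1,\qquad 8h(N_n)=\sum hu\theta^n\qquad(n=1,2,4;\ h=u,a,b,c,e).
\end{equation}

\begin{lemma}\label{four}
If $u(Z)\ne0$, then $\theta_Z^4=1$.
\end{lemma}

\begin{proof}
Write $N=N_4$. The function $u\theta^4$ has squared norm $32$. By \eqref{Nn}, Bessel's
inequality with respect to $u,a,b,c,e$ reads
\begin{equation}\label{bessel}
2|u(N)|^2+4|a(N)|^2+4|b(N)|^2+|c(N)|^2+|e(N)|^2\le32.
\end{equation}
The coefficients of $N$ are Gaussian integers, and those of $1,\psi,\chi,\sigma$ are real
by Lemma \ref{crit}(a). Since $v(N)$ is real, the imaginary part of $N$ is an integer
multiple of $7\zeta-2\tau$. But $a(7\zeta-2\tau)=7$, so \eqref{bessel} forces $N$ to be
real.

If an operator whose fourth power is the identity has real trace, then the trace has the
same parity as the dimension of the space. For $X=1,\psi,\chi,\sigma,\zeta,\tau$ the
spaces $\Hom(1,X^4)$ have dimensions $1,3,4,5,17,70$. Using \eqref{nupsi}, we can
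therefore write
\[ N=N'-2Y,\qquad N'=1+\psi+2\chi+3\sigma+3\zeta+4\tau, \]
where $Y\in K(\cC)$ and $(Y,1)=(Y,\psi)=0$. We have $u(N')=4$ and $v(N')=-1$, and the
rational characters vanish on $N'$. Hence $v(Y)=0$, and in terms of the values at $Y$
the inequality \eqref{bessel} becomes
\[ 2(u-2)^2+4a^2+4b^2+c^2+e^2\le8. \]
We apply Lemma \ref{cong}. The five numbers cannot all be odd, so they are all even and
$a=b=0$. The equations $(Y,1)=(Y,\psi)=0$ then give $c=e=-u$, and the inequality gives
$u=0$ or $u=2$.

Suppose that $u(Y)=2$. Then $u(N)=a(N)=b(N)=0$ and $c(N)=e(N)=4$, so equality holds in
Bessel's inequality, and $u\theta^4=(c+e)/2$ as functions of $Z$. By \eqref{cols} this
says that $T^4S(1+\omega)=S(C+E)$. Pairing with $L_\cK$, which is fixed by $S$ and $T$,
we get $(L_\cK,1+\omega)=(L_\cK,C+E)$. By Lemma \ref{LK} this reads $2=3$.

Therefore $u(Y)=0$ and $u(N)=4$. Now \eqref{Nn} gives $\sum u^2\theta^4=32=\sum u^2$,
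which proves the lemma.
\end{proof}

\begin{theorem}\label{indicators}
Let $X\neq1$ be a simple object in a unitary fusion category Morita equivalent to $\cC$.
Then $d(X)=kx+l$ with $k,l\in\bQ$, and
\[ \nu_3(X)=k,\qquad\nu_4(X)=k+l. \]
\end{theorem}

\begin{proof}
Let $n_Z=(F_\cM Z,X)$, where $\cM$ is a Morita equivalence, and let $k=n_\omega$. Set
\[ p_n=\frac18\sum_Zn_Zu(Z)\theta_Z^n,\qquad q_n=\frac1{2r}\sum_Zn_Zv(Z)\theta_Z^n. \]
Then $\nu_n(X)=p_n+q_n$ and $d(X)=p_0+q_0$. By Lemmas \ref{four} and \ref{seventeen} we
have $p_1\in\bQ(\sqrt{-1})$ and $q_1\in\bQ(\epsilon)$. Since $p_1+q_1=\nu_1(X)=0$, both
are rational. Moreover
\[ 2rq_1=k+\sum_{j\in J}t_j\epsilon^j,\qquad
t_j=\sum_{\theta_Z=\epsilon^j}n_Zv(Z)\in\bQ. \]
The numbers $1$ and $\epsilon^j$, $j\in J$, are linearly independent over $\bQ$, so
Gauss's formula gives $q_1=-k/2$ and $t_j=2k$. It follows that $q_0=kr/2$. Since
$3\in J$ and $4\notin J$, it also follows that $q_3=k/2$ and $q_4=-k/2$. By Lemma
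\ref{four}, $p_3=\bar p_1=k/2$ and $p_4=p_0$. The theorem follows, with $l=p_0-3k/2$.
\end{proof}

\subsection{Objects with trivial twist}

Let $\cP$ be the set of simple objects with twist $1$ which do not occur in $L$.

\begin{lemma}\label{ten}
(a) The set $\cP$ consists of four objects, each of dimension $\Lambda/8$.

(b) For $Z\in\cP$, each of the pairs $(a(Z),c(Z))$ and $(b(Z),e(Z))$ is $(1,-3)$ or
$(-1,1)$. For $Z\in\{C,E\}$, one of the two pairs is $(1,-3)$ or $(-1,1)$, and the other
is $(1,5)$ or $(3,1)$.
\end{lemma}

\begin{proof}
(a) We have $N_1=1$ and $N_2=\sum_XX$, so $u(N_1)=1$ and $u(N_2)=2$. By \eqref{Nn} and
Lemma \ref{four}, the sums $\sum u^2\theta^n$ for $n=0,1,2,3$ are $32,8,16,8$. Averaging,
we find that the sum of $u^2$ over the objects with twist $1$ is $16$. The summands of
$L$ contribute $12$. On $\cP$ we have $v=0$ by Lemma \ref{seventeen}, so $u$ is a
positive integer. The object $P$ of Lemma \ref{LK} lies in $\cP$ and has $u=1$. Hence
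there are three further objects, each with $u=1$.

(b) By Lemma \ref{cong}, the values $a,b,c,e$ at $Z$ are odd, and $2a+c=8s-1$ and
$2b+e=8t-1$ for integers $s,t$ with $s+t=(L,Z)$. The row of $S$ indexed by $Z$ has norm
$1$, so
\[ (4a^2+c^2)+(4b^2+e^2)\le62. \]
The two brackets are at least $(8s-1)^2/2$ and $(8t-1)^2/2$. As $81+49>124$, neither $s$
nor $t$ is negative. Thus $s=t=0$ for $Z\in\cP$, and $\{s,t\}=\{0,1\}$ for
$Z\in\{C,E\}$. Each bracket is at least $5$, and hence at most $57$. This leaves only the
listed pairs.
\end{proof}

Since $G$ preserves twists and dimensions, it fixes $1$ and $\omega$ and preserves the
sets $\{A,B\}$ and $\{C,E\}\cup\cP$. Thus for every $h\in G$ we have
\begin{equation}\label{hL}
hL=1+\omega+A+B+Z+Z'\quad\text{with distinct } Z,Z'\in\{C,E\}\cup\cP.
\end{equation}

\section{The subfactors $AH+1$ and $AH+2$}

\begin{theorem}\label{Qsys}
The objects $1+\chi$ and $1+\sigma$ admit Q-systems.
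\end{theorem}

\begin{proof}
By Theorem \ref{indicators} we have $\nu_3(\chi)=\nu_3(\sigma)=1$, $\nu_4(\chi)=2$ and
$\nu_4(\sigma)=3$. Since $(\chi^2,\chi^2)=4$ and $(\sigma^2,\sigma^2)=5$, Lemma
\ref{crit}(b) applies.
\end{proof}

These Q-systems give the subfactors $AH+1$ and $AH+2$. We will identify dual categories
by means of the next lemma.

\begin{lemma}\label{recog}
Let $\cD$ be a unitary fusion category Morita equivalent to $\cC$. Suppose that $\cD$ has
a simple object $X$ with $d(X)=x$ and $X^2=1+X+Y$, where $Y$ is simple. Then $\cD$ is
equivalent to $\AH_1$ or $\AH_2$.
\end{lemma}

\begin{proof}
The objects $X$ and $Y$ are self-dual, and $\nu_3(X)=\nu_4(X)=1$ by Theorem
\ref{indicators}. By Lemma \ref{crit}(b), $1+X$ admits a Q-system. By Theorem
\ref{AHthm}, the subcategory generated by $X$ is equivalent to $\AH_1$ or $\AH_2$. It has
global dimension $\Lambda$, so it is all of $\cD$.
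\end{proof}

\begin{lemma}\label{first}
There is an element $g\in G$ such that both $gL$ and $g^{-1}L$ contain $E$ but not $C$.
\end{lemma}

\begin{proof}
Write $1+\sigma=\bar\mu\mu$. The fusion rules and \eqref{frob} show that the
corresponding module category has five simple objects $\mu,y,z,w_1,w_2$, with
\[ \mu\psi=z,\quad\mu\chi=y,\quad\mu\sigma=\mu+y,\quad\mu\zeta=y+z,\quad\mu\tau=y+z+w, \]
where $w=w_1+w_2$. The vector $w_1-w_2$ spans the orthogonal complement of the submodule
generated by $\mu$. It therefore transforms according to a rational character, whose
value on $1+\sigma$ is $0$ or $1$. Since $w(1+\sigma)=\mu(\tau-\zeta)(1+\sigma)=2\mu\tau$
is even, the value is $0$. We now have
\begin{align*}
\mu(1+\sigma)&=2\mu+y,& y(1+\sigma)&=\mu+4y+2z+w,\\
z(1+\sigma)&=2y+3z+w,& w_i(1+\sigma)&=y+z+w.
\end{align*}
By \eqref{frob}, the dual category $\cD$ has six simple objects, which can be named so
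that
\[ \mu\bar\mu=1+\sigma',\quad w_i\bar\mu=\tau',\quad
y\bar\mu=\chi'+\sigma'+\zeta'+\tau',\quad z\bar\mu=\psi'+\zeta'+\tau'. \]
By reciprocity, $X'\mu=\mu X$ for each simple object $X$ of $\cC$. In particular
$d(X')=d(X)$, and the objects $X'$ are self-dual.

From $\psi'\chi'\mu=\mu\psi\chi=2y+z+w$ we get $\psi'\chi'=\chi'+\tau'$. Hence
$(\psi'^2,\chi')=(\psi',\psi'\chi')=0$. From $\psi'^2\mu=\mu\psi^2=\mu+y+2z$ we then get
$\psi'^2=1+\psi'+\zeta'$. Since $\cD$ has rank six, Lemma \ref{recog} gives
$\cD\cong\cC$, and our module category defines an element $g\in G$.

Under this equivalence both $\mu\bar\mu$ and $\bar\mu\mu$ are $1+\sigma$, and
$e(1+\sigma)\neq0$. By (Z4), the objects $g^{\pm1}L$ contain $E$ and have exactly five
summands in common with $L$. By \eqref{hL} these are $1,\omega,A,B,E$.
\end{proof}

\section{The Brauer-Picard group}

\subsection{The orbit of $L$}

With $g$ as in Lemma \ref{first}, write $gL=L-C+C'$, where $C'\in\cP$.

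\begin{lemma}\label{orbit}
(a) The values of $e$ on $1,\omega,A,B,C,E$ are $1,1,-2,2,1,5$. There is at most one
object $E'\in\cP$ with $e(E')=-3$.

(b) For every $h\in G$, the objects $Z,Z'$ in \eqref{hL} can be ordered so that
$Z\in\{C,C'\}$ and $Z'\in\{E,E'\}$.
\end{lemma}

\begin{proof}
We use Lemma \ref{ten}(b) throughout. By \eqref{cols} and the symmetry of $S$, the
coordinates of $SZ$ at $A,B,C,E$ are $a(Z)/4$, $b(Z)/4$, $c(Z)/8$, $e(Z)/8$. In
particular
\[ c(A)=2a(C),\quad c(B)=2b(C),\quad e(A)=2a(E),\quad e(B)=2b(E),\quad e(C)=c(E), \]
and $c$ and $e$ take the value $1$ at $1$ and $\omega$.

The vector $gL-L=C'-C$ is fixed by $S$. Its coordinates at $B$ and $C$ give $b(C')=b(C)$
and $c(C')=c(C)-8$. Hence $c(C)=5$ and $c(C')=-3$, and $a(C)=a(C')=1$.

The vector $L_\cK-L=P+Z_0-A$ is also fixed by $S$. If $Z_0=C$, its coordinate at $C$
gives $c(P)+5-2=8$, which is impossible. Thus $Z_0=E$, and the coordinate at $E$ gives
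$e(P)+e(E)-2a(E)=8$. This forces $e(E)=5$ and $a(E)=-1$, so $b(E)=1$ and $c(E)=1$. Then
$e(C)=1$, and hence $b(C)=-1$. On $1,\omega,A,B,C,E$ we have found
\[ c=(1,1,2,-2,5,1),\qquad e=(1,1,-2,2,1,5). \]

By \eqref{gauss2} we have $\sum c^2(1+\operatorname{Re}\theta)=64+40$, so the sum of
$c^2$ over the objects with twist $1$ is at most $52$. The summands of $L$ contribute
$36$. Therefore $C'$ is the only object of $\cP$ with $c=-3$. The same argument applies
to $e$, which proves (a).

For (b), the vector $Z+Z'-C-E$ is fixed by $S$. Its coordinates at $A$ and $B$ give
$a(Z)+a(Z')=0$ and $b(Z)+b(Z')=0$. All four terms are $\pm1$. So one of the two objects
has $a=1$, and is $C$ or $C'$. As $b(C)=b(C')=-1$, the other has $b=1$, and is $E$ or
$E'$.
\end{proof}

\subsection{The stabilizer of $L$}

The first lemma is a standard argument for subfactors whose graph is a tree.

\begin{lemma}\label{out}
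Every tensor autoequivalence $\Phi$ of $\cC$ is isomorphic to the identity.
\end{lemma}

\begin{proof}
Since $\Phi$ preserves dimensions, we can choose an isomorphism $\Phi(\psi)\cong\psi$.
Then $\Phi$ acts on the spaces $\Hom(\psi^m,\psi^n)$, compatibly with composition and
tensor product. We rescale the isomorphism so that the cap, and hence the cup, is fixed.
The trivalent vertex is then multiplied by a scalar $t$, and $t^2=1$ because the bigon is
a nonzero multiple of the identity. Changing the sign of the isomorphism if necessary, we
get $t=1$. Thus $\Phi$ fixes the Frobenius algebra structure of $Q=1+\psi$.

Consider the tower $B_n=\End(\bar\kappa\kappa\bar\kappa\cdots)$, with $n$ factors. Here
$B_{2k}=\End(Q^k)$, and $B_{2k-1}$ is the subalgebra of right $Q$-module maps. So $\Phi$
acts on the tower, preserving the trace and fixing the Jones projections $p_n$. Because
$\Gamma$ is a tree, $B_{n+1}$ is spanned by $B_np_nB_n$ together with one minimal central
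projection for each vertex at depth $n+1$. Vertices at the same depth have different
dimensions, so these projections are fixed. By induction $\Phi$ acts trivially on every
$B_n$. Using the unit and counit of $Q$, it acts trivially on every $\Hom(Q^m,Q^n)$.
Every object of $\cC$ is a summand of a sum of powers of $Q$, and the lemma follows.
\end{proof}

\begin{lemma}\label{free}
If $h\in G$ and $hL=L$ as objects, then $h=1$.
\end{lemma}

\begin{proof}
Let $\cM$ be the bimodule category $h$, and let $\cN=\cK\boxtimes_\cC\cM$. By (Z4), each
character occurs once in the left module $K(\cM)\otimes\mathbb C$, and $\cN$ has rank
$(h^{-1}L_\cK,L)=(L_\cK,L)=6$. Let $\Gamma'$ be the graph of left multiplication by
$\kappa$ from $\cM$ to $\cN$. It is a connected bipartite graph with six vertices on each
side. Since $\bar\kappa\kappa=1+\psi$, it has the same spectrum as $\Gamma$. The squares
of its edge multiplicities therefore sum to $11$, so $\Gamma'$ is a tree.

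In a tree, the numbers of closed walks of lengths $4$ and $6$ are $2n_1+4n_2$ and
$2n_1+12n_2+6n_3+12n_*$, where $n_i$ counts paths with $i$ edges and $n_*$ counts stars
with three edges. So $\Gamma'$ has $n_2=12$, as $\Gamma$ does. Summing over its vertices,
we get $\sum\binom{\deg-1}2=n_2-10=2$. Thus $\Gamma'$ has exactly two branch points, both
trivalent. It consists of a bridge of length $k\geq1$ and two legs at each end, with total
length $11$. Now $n_*$, and hence $n_3$, is also the same as for $\Gamma$. If $s$ of the
legs have length $1$, then $n_3=13+\delta_{k,1}-s$. Comparing with $\Gamma$ gives
\begin{equation}\label{legs}
s=1+\delta_{k,1}.
\end{equation}

We claim that the bridge and all four legs have odd length. Since $a(1+\psi)=0$, the tree
$\Gamma'$ has $0$ as an eigenvalue, and so it has no perfect matching. If there were an
even leg at each branch point, then removing these two legs would leave a path with an
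even number of vertices, and there would be a perfect matching. So some branch point has
two odd legs, whose leaves lie on the opposite side of the bipartition. On each side the
six degrees sum to $11$, so there is one more leaf than there are branch points. The side
containing those two leaves must therefore contain the other branch point and no other
leaf. This proves the claim.

If $k\ge3$, then \eqref{legs} makes the total length at least $3+1+3+3+3>11$. Hence $k=1$
and the legs have lengths $1,1,3,5$. Let $m$ be the leaf at the end of the longest leg.
Let $Q$ be $\bar\kappa\kappa$ if $m\in\cM$, and $\kappa\bar\kappa$ if $m\in\cN$. The
number of closed walks of length ten at $m$ is $(Q^5m,m)=(Q^5,m\bar m)$. Such a walk stays
within the leg, so this number is the same as at the root of either graph of the
subfactor, namely $(Q^5,1)$. But $Q^5$ contains every simple object, since both graphs
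have depth at most ten. Therefore $m\bar m=1$.

It follows that the bimodule category containing $m$ is trivial as a left module category,
so it comes from a tensor equivalence. This rules out $m\in\cN$, because $\AH_2$ and $\cC$
have different ranks. So $m\in\cM$, and $h=1$ by Lemma \ref{out}.
\end{proof}

\subsection{A second autoequivalence}

\begin{lemma}\label{theta}
The object $\Theta=1+\chi+\sigma$ admits a Q-system $\bar\gamma\gamma$ such that
$\gamma\bar\gamma$ contains a nontrivial invertible object $\alpha$.
\end{lemma}

\begin{proof}
Write $1+\chi=\bar\lambda\lambda$. By \eqref{frob}, the corresponding module category has
five simple objects $\lambda,\lambda',y_1,y_2,y_3$, with
\[ \lambda\psi=y_1,\quad\lambda\chi=\lambda+y_1,\quad\lambda\sigma=\lambda'+y_2,\quad
\lambda\zeta=y_2+y_3,\quad\lambda\tau=y_1+y_2+y_3. \]
Thus $\bar\lambda\lambda'=\sigma$. Since $d(\lambda)^2=d(\sigma)$, the dimensions of the
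five objects are $d(\lambda)$ times $1,1,x,x+1,x$. The object $\bar\lambda'\lambda'$ has
dimension $x+2$ and contains $1$ exactly once, so it is $1+\chi$. Hence
$\lambda'\bar\lambda$ has two simple summands, and
$\lambda'\bar\lambda\lambda=\lambda'(1+\chi)$ is the sum of $2\lambda'$ and a simple
object of dimension $x\,d(\lambda)$. One of the two summands, say $\beta$, must therefore
satisfy $\beta\lambda=\lambda'$. In particular $\beta$ is invertible.

Multiplication by $\beta$ preserves dimensions, so it exchanges $\lambda$ and $\lambda'$
and fixes $y_2$. Thus $\beta^2$ occurs in $\lambda\bar\lambda$, whose two simple summands
have dimensions $1$ and $x+1$. So $\beta^2=1$. The subcategory generated by $\beta$ has a
module category of rank one, generated by $y_2$, and so its associator is trivial.
Therefore $1+\beta$ admits a Q-system $\bar\iota\iota$.

Let $\gamma=\iota\lambda$. Then
$\bar\gamma\gamma=\bar\lambda(1+\beta)\lambda=1+\chi+\sigma$. Moreover $\gamma\bar\gamma$
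contains $\iota\bar\iota$, which has dimension $2$ and so is of the form $1+\alpha$.
\end{proof}

\begin{lemma}\label{second}
There is an element $h\in G$ with $hE\neq E$.
\end{lemma}

\begin{proof}
Let $\cM$ and $\cD$ be the module category and the dual category associated to $\gamma$.
We will show that $\cD\cong\AH_2$ and that $E$ does not occur in $L_\cM$.

\emph{The module category.} The characters $a,b,e$ vanish on $\Theta$, and $c(\Theta)=2$.
From the table we see that $\Theta$ annihilates $\zeta-\psi-\sigma+1$ and
$\tau-2\psi-\sigma+1$. Together with \eqref{frob}, this shows that $\cM$ has four simple
objects $\gamma,z,w_1,w_2$, with
\[ \gamma\psi=z,\quad\gamma\chi=\gamma+z,\quad\gamma\sigma=\gamma+w,\quad
\gamma\zeta=z+w,\quad\gamma\tau=2z+w, \]
where $w=w_1+w_2$. The characters of this module are $d,d',c$ and the rational character
$\varphi$ by which $w_1-w_2$ transforms. Since $w\chi=\gamma(\sigma-1)\chi=2z+3w$, the
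value $\varphi(\chi)$ is odd. Hence $\varphi$ is $b$ or $e$, and $w_1\Theta=w_2\Theta$.
We now have
\[ \gamma\Theta=3\gamma+z+w,\qquad z\Theta=\gamma+7z+3w,\qquad w_i\Theta=\gamma+3z+3w. \]
As $\alpha\gamma=\gamma$, it follows from \eqref{frob} that there are distinct simple
objects $1,\alpha,\eta,\pi_1,\pi_2$ of $\cD$, and an object $U$ disjoint from them, such
that
\[ \gamma\bar\gamma=1+\alpha+\eta,\qquad w_i\bar\gamma=\eta+\pi_1+\pi_2,\qquad
z\bar\gamma=\eta+s_1\pi_1+s_2\pi_2+U, \]
with $s_1+s_2=2$ and $(U,U)=6-s_1^2-s_2^2$. Thus $\cD$ has rank $6$, $7$ or $9$. In the
last case $s_1=s_2=1$ and $U$ is a sum of four distinct simple objects.

\emph{The rank of $\cD$.} By (Z4) we have $L_\cM=1+\omega+C+Z_\varphi+W$, where $W$ is a
sum of objects of $\cP$. Counting dimensions, $W$ has three summands if $\varphi=b$ and
four if $\varphi=e$. The rank of $\cD$ is $4+(W,W)$, which in the second case is even and
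at least $8$. Hence $\varphi=b$, and $E$ does not occur in $L_\cM$. By Lemma
\ref{orbit}(a), the coordinate at $E$ of the equation $SL_\cM=L_\cM$ gives $5+e(W)=0$.
Since $e$ takes only the values $1$ and $-3$ on $\cP$, exactly two of the three summands
of $W$ have $e=-3$, and both must be $E'$. So $(W,W)=5$ and $\cD$ has rank $9$.

\emph{Identifying $\cD$.} Write $U=\rho_1+\rho_2+\rho_3+\rho_4$. By reciprocity,
\[ \rho_i\gamma=z=\gamma\psi,\qquad\pi_i\gamma=z+w,\qquad\eta\gamma=\gamma+z+w. \]
The $\rho_i$ are exactly the simple objects of dimension $x$, so they are permuted by
duality. Hence $\rho_i\bar\rho_i\gamma=\gamma\psi^2=\gamma+2z+w$, and so
$\rho_i\bar\rho_i=1+\rho_j+\pi_k$ for some $j$ and $k$. In particular $\rho=\rho_j$ is
self-dual. Applying the same formula to $\rho$, we get $\rho^2=1+\rho'+\pi$ with $\rho'$
and $\pi$ simple and $d(\rho')=x$. By Theorem \ref{indicators} we have
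$\nu_3(\rho)=1\neq0$. So $\rho$ occurs in $\rho^2$, and $\rho'=\rho$. Lemma \ref{recog}
now gives $\cD\cong\AH_2$.

Thus $\cM$ and $\cK$ are both Morita equivalences between $\AH_2$ and $\cC$, and
$L_\cM=hL_\cK$ for some $h\in G$. Since $E$ occurs in $L_\cK$ but not in $L_\cM$, we have
$hE\neq E$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Morita invariance it is enough to compute $G$. By Lemma \ref{free}, $G$ acts freely on
the orbit of $L$. By Lemma \ref{orbit}(b), this orbit has at most four elements.

Let $g$ be as in Lemma \ref{first}. Only one element of the orbit can contain $E$ but not
$C$, so $gL=g^{-1}L\neq L$, and $g$ has order $2$. It therefore permutes the common
summands $1,\omega,A,B,E$ of $L$ and $gL$, and so it fixes $E$. By Lemma \ref{second},
$G$ is larger than $\{1,g\}$. Hence $G$ has order $4$.

All four possibilities in Lemma \ref{orbit}(b) now occur, so $G$ permutes the set
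$\{C,C',E,E'\}$. This action is faithful by \eqref{hL} and Lemma \ref{free}. If $G$ were
cyclic, a generator would act as a $4$-cycle, and its square $g$ would have no fixed
point. Since $gE=E$, we conclude that $G\cong\bZ/2\bZ\times\bZ/2\bZ$.
\end{proof}

\begin{corollary}
Up to equivalence, there are exactly four invertible $\AH_i$-$\AH_j$ bimodule categories
for each $1\le i,j\le3$, and hence $36$ in all.
\end{corollary}

\begin{proof}
The Morita equivalences between two given categories in the class form a torsor for the
Brauer-Picard group.
\end{proof}

\begin{thebibliography}{GI08}

\bibitem[AG]{AG} M.~Asaeda and P.~Grossman, \emph{A quadrilateral in the Asaeda-Haagerup
category}, Quantum Topol. 2 (2011), 269--300.

\bibitem[AH]{AH} M.~Asaeda and U.~Haagerup, \emph{Exotic subfactors of finite depth with
Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$}, Comm. Math. Phys. 202 (1999),
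1--63.

\bibitem[BJT]{BJT} D.~Barter, C.~Jones and H.~Tucker, \emph{Eigenvalues of rotations and
braids in spherical fusion categories}, arXiv:1611.00071.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Fusion categories and
homotopy theory}, Quantum Topol. 1 (2010), 209--273.

\bibitem[GM]{GM} T.~Gannon and S.~Morrison, \emph{Modular data for the extended Haagerup
subfactor}, arXiv:1606.07165.

\bibitem[G]{G} P.~Grossman, \emph{Existence of the $AH+2$ subfactor}, arXiv:1512.02493.

\bibitem[GI08]{GI08} P.~Grossman and M.~Izumi, \emph{Classification of noncommuting
quadrilaterals of factors}, Internat. J. Math. 19 (2008), 557--643.

\bibitem[GI]{GI} P.~Grossman and M.~Izumi, \emph{Drinfeld centers of fusion categories
arising from generalized Haagerup subfactors}, arXiv:1501.07679.

\bibitem[GIS]{GIS} P.~Grossman, M.~Izumi and N.~Snyder, \emph{The Asaeda-Haagerup fusion
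categories}, arXiv:1501.07324.

\bibitem[GS]{GS} P.~Grossman and N.~Snyder, \emph{The Brauer-Picard group of the
Asaeda-Haagerup fusion categories}, arXiv:1202.4396.

\bibitem[H]{H} U.~Haagerup, \emph{Principal graphs of subfactors in the index range
$4<[M:N]<3+\sqrt2$}, Subfactors (Kyuzeso, 1993), World Scientific, 1994, 1--38.

\bibitem[JMS]{JMS} V.~F.~R.~Jones, S.~Morrison and N.~Snyder, \emph{The classification of
subfactors of index at most $5$}, Bull. Amer. Math. Soc. 51 (2014), 277--327.

\bibitem[La]{La} H.~K.~Larson, \emph{Pseudo-unitary non-self-dual fusion categories of
rank $4$}, J. Algebra 415 (2014), 184--213.

\bibitem[LR]{LR} R.~Longo and J.~E.~Roberts, \emph{A theory of dimension}, $K$-Theory 11
(1997), 103--159.

\bibitem[MW]{MW} S.~Morrison and K.~Walker, \emph{The centre of the extended Haagerup
subfactor has $22$ simple objects}, arXiv:1404.3955.

\bibitem[M]{M} M.~M\"uger, \emph{From subfactors to categories and topology I, II},
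J. Pure Appl. Algebra 180 (2003), 81--157 and 159--219.

\bibitem[NS]{NS} S.-H.~Ng and P.~Schauenburg, \emph{Frobenius-Schur indicators and
exponents of spherical categories}, Adv. Math. 211 (2007), 34--71.

\bibitem[O]{O} V.~Ostrik, \emph{Pivotal fusion categories of rank $3$}, Mosc. Math. J. 15
(2015), 373--396. Numbering as in arXiv:1309.4822.

\end{thebibliography}

\end{document}
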